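\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}
\title[]{Equidistribution of the zeros of derivatives of growing order in polynomial dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37F10; Secondary 30C15, 30D35}

\keywords{equidistribution, derivatives of growing order, iterated polynomial, moving target, Wronskian, complex dynamics}

\begin{abstract}
Let $f$ be a complex polynomial of degree $d>1$ without finite exceptional points. We prove that the zeros of the $m_n$-th derivative of the $n$-th iterate of $f$ equidistribute towards the harmonic measure of the filled-in Julia set if and only if $m_n=o(d^n)$. For a fixed order, the equidistribution is a theorem of Okuyama. We also bound the error by an explicit power of $(m_n+1)/d^n$, and determine all sequences of values that can replace the value $0$. The main step is a lower bound, on an arbitrary disk, for the distance from an iterate of $f$ to the polynomials of smaller degree.
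\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $f\in\bC[z]$ has degree $d>1$, and $f^n$ is its $n$-th iterate, $n\in\bN=\{1,2,\ldots\}$. The points with bounded orbit form the {\em filled-in Julia set} $K(f)$. Its Green function with pole at $\infty$, extended by $0$ to $K(f)$, is denoted by $g_f$. It is continuous and subharmonic on $\bC$, and
\begin{gather}
 g_f\circ f=d\cdot g_f,\qquad \sup_{z\in\bC}\bigl|g_f(z)-\log^+|z|\bigr|<+\infty.\label{eq:green}
\end{gather}
The {\em harmonic measure} $\mu_f:=\Delta g_f$ is a non-atomic probability measure on $\partial K(f)$. The {\em exceptional set} $E(f)$ consists of the points of $\bP^1=\bC\cup\{\infty\}$ with finite backward orbit. It equals $\{\infty\}$ unless $f$ is affinely conjugate to $z^d$. For $n\in\bN$, an integer $0\le m<d^n$ and $a\in\bC$, consider the probability measure
\begin{gather*}
 \nu_{n,m,a}:=\frac{\bigl((f^n)^{(m)}\bigr)^*\delta_a}{d^n-m}
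\end{gather*}
on the roots of $(f^n)^{(m)}=a$. Brolin's theorem \cite{Brolin} says that $\nu_{n,0,a}\to\mu_f$ weakly as $n\to+\infty$ whenever $a\notin E(f)$.

The convergence $\nu_{n,m,a}\to\mu_f$ was studied for $m=1$ by Gauthier--Vigny \cite{GV16} and Okuyama \cite{Oku17}. Okuyama--Vigny \cite{OV} proved it for each fixed $m\in\bN$ and $a\neq0$. The zeros were then treated by Okuyama \cite[Theorem 1]{Oku23}: {\em if $E(f)=\{\infty\}$, then $\nu_{n,m,0}\to\mu_f$ for each fixed $m\in\bN$}. The assumption is needed, as $\nu_{n,m,0}=\delta_0$ for $f(z)=z^d$. Henriksen--Petersen--Uhre \cite{HPU} allow more general sequences of polynomials and subexponentially growing values $a_n$. They also fix $m$, and assume that the closure of every component of the interior of $K(f)$ has harmonic measure zero. Orders growing with the degree have been studied for random polynomials with independent identically distributed roots. There, Angst--Nguyen--Poly \cite{ANP} reached orders $o(N/\log N)$ in degree $N$ for large classes of laws, and Zhu \cite{Zhu} reached $o(N)$ for all laws.

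Our first result finds exactly how many times the iterates of $f$ can be differentiated.

\begin{mainth}\label{th:range}
Suppose that $E(f)=\{\infty\}$, and let $(m_n)$ be a sequence of integers with $0\le m_n<d^n$. Then
\begin{gather*}
 \lim_{n\to+\infty}\frac{\bigl((f^n)^{(m_n)}\bigr)^*\delta_0}{d^n-m_n}=\mu_f\quad\text{weakly on }\bP^1
\end{gather*}
if and only if $m_n=o(d^n)$. More generally, for any sequence $(a_n)$ in $\bC$, the measures $\nu_{n,m_n,a_n}$ tend weakly to $\mu_f$ if and only if
\begin{gather}
 m_n=o(d^n)\quad\text{and}\quad\log^+\frac{|a_n|}{m_n!}=o(d^n).\label{eq:condition}
\end{gather}
\end{mainth}

The sufficiency comes from an error estimate that is uniform in $n$, $m$ and $a$. Set
\begin{gather*}
 \eta_f:=\max\bigl\{(\deg_c f^p)^{1/p}:c\in\bC,\ p\in\bN,\ f^p(c)=c\bigr\},\qquad
 \alpha_f:=1-\frac{\log\eta_f}{\log d}.
\end{gather*}
If $E(f)=\{\infty\}$, then $0<\alpha_f\le1$ (see Subsection \ref{sec:pullback}). We have $\alpha_f=1$ unless $f$ has a superattracting cycle in $\bC$.

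\begin{mainth}\label{th:rate}
Suppose that $E(f)=\{\infty\}$, and let $0<\alpha<\alpha_f/5$. There is $C=C(f,\alpha)$ such that for all $n\in\bN$, $0\le m<d^n$, $a\in\bC$ and $\varphi\in C^2(\bP^1)$,
\begin{gather}
 \biggl|\int_{\bP^1}\varphi\,\rd(\nu_{n,m,a}-\mu_f)\biggr|
 \le C\|\varphi\|_{C^2}\biggl(\Bigl(\frac{m+1}{d^n}\Bigr)^{\alpha}+\frac{1}{d^n}\log^+\frac{|a|}{m!}\biggr).\label{eq:rate}
\end{gather}
For $\alpha>\alpha_f$ there is no such constant, even if only $a=0$ is considered.
\end{mainth}

So the best exponent lies between $\alpha_f/5$ and $\alpha_f$; we do not determine it. Faster rates are known for $m=0,1$ when some values $a$ are excluded. For $m=0$ and $a$ not a superattracting periodic point, the error is $O(nd^{-n})$, by Okuyama \cite{Oku26} and Hao--Ji \cite{HJ}. For $m=1$ and $a$ outside a polar set it is $O(n^2d^{-n})$, by \cite[Theorem 4.1]{Oku26}, where a version for higher derivatives is also announced. Theorem \ref{th:rate} excludes no value and no order.

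If $(f^n)^{(m)}$ is very small on a disk, then $f^n$ is very close there to one of its Taylor polynomials. Both theorems rest on the following limit to such approximation. No bound on the coefficients of the approximating polynomial is assumed.

\begin{mainth}\label{th:approx}
Suppose that $E(f)=\{\infty\}$, and let $0<\alpha<\alpha_f/5$ and $R>0$. There is $C=C(f,\alpha,R)$ such that for all $n\in\bN$ and $0\le m<d^n$, every $Q\in\bC[z]$ of degree $\le m$, and all $|z_0|\le R$ and $0<r\le1/2$,
\begin{gather}
 \sup_{\bD(z_0,r)}\log\frac{|f^n-Q|}{\max\{1,|f^n|\}}\ge-Cd^n\Bigl(\frac{m+1}{d^n}\Bigr)^{\alpha}\log\frac1r.\label{eq:approx}
\end{gather}
\end{mainth}

For a single fixed $Q$, the equidistribution of the roots of $f^n=Q$ is due to Lyubich \cite{Lyubich}; for rates when $Q(z)=z$, see \cite{DDK, GV25, Oku26}.

The proof in \cite{Oku23} goes through Sullivan's theorem, the classification of Fatou components, and the Schr\"oder and Abel equations. We use none of these. Instead, we write $f^n=f^l\circ f^{n-l}$ and compare $f^{n-l}$ with the $d^l$ branches of the algebraic function $f^{-l}\circ Q$. Pulling back a target in this way is the device by which Silverman \cite{Silverman} applies Roth's theorem to orbits. We then apply to $f^{n-l}$ the linear differential operator that annihilates all these branches, following Chuang's proof \cite{Chuang} of the second main theorem for entire functions and small targets (see also \cite{Steinmetz}). The main work is to estimate this operator in terms of degrees alone, with polynomial dependence on $d^l$.

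\begin{notation}
We write $\deg_z h$ for the local degree of a polynomial $h$ at $z$, $\delta_z$ for the Dirac measure, and $h^*\delta_a=\sum_{h(z)=a}(\deg_zh)\delta_z$. The Laplacian is normalized by $\Delta\log|z|=\delta_0$. We put $\bD(z,r)=\{w\in\bC:|w-z|<r\}$. Lebesgue measure on $\bC$ is $\rd A$, and $|X|$ is the area of a set $X$. Finally, $\partial=\rd/\rd z$, and $W(\cdots)$ is the Wronskian.
\end{notation}

\subsection*{Organization of the article}
Section \ref{sec:approx} contains the estimates on the differential operator and the proof of Theorem \ref{th:approx}. In Section \ref{sec:equi} we deduce an $L^1$ estimate for potentials, Theorem \ref{th:potential}, which gives \eqref{eq:rate}. A computation of moments then gives the converse parts of Theorems \ref{th:range} and \ref{th:rate}.

\section{Proof of Theorem \ref{th:approx}}\label{sec:approx}

From now on we assume that $E(f)=\{\infty\}$.

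\subsection{Pulling back a target}\label{sec:pullback}
Only finitely many cycles contain a critical point, so the maximum defining $\eta_f$ exists. Moreover $1\le\eta_f<d$. Indeed, if $\eta_f=d$, then $f$ has local degree $d$ at each point of some cycle in $\bC$. As $\deg f'=d-1$, this cycle is a single point $c$, and $f^{-1}(c)=\{c\}$, contrary to our assumption.

An orbit meets each non-periodic critical point at most once, and after meeting a periodic one it stays in that cycle. Hence
\begin{gather}
 \max_{z\in\bC}\deg_zf^n=O(\eta_f^n)\quad\text{as }n\to+\infty.\label{eq:localdeg}
\end{gather}
For $x,y\in\bC$, put
\begin{gather*}
 \langle x,y\rangle:=\min\Bigl\{1,\frac{|x-y|}{\max\{1,|x|\}}\Bigr\}.
\end{gather*}

\begin{lemma}\label{lem:pullback}
For each $\eta>\eta_f$ there are $p\in\bN$ and $C_0\ge1$ with the following property. For all $l\in p\bN$ and $x,w\in\bC$, some $y\in f^{-l}(w)$ satisfies
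\begin{gather*}
 \langle x,y\rangle\le C_0^l\,\langle f^l(x),w\rangle^{\eta^{-l}}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:localdeg}, choose $p$ with $\kappa:=\max_{z\in\bC}\deg_zf^p\le\eta^p$. Write $f^p(x+u)=\sum_ic_i(x)u^i$. The function
\begin{gather*}
 x\mapsto\max_{1\le i\le\kappa}\frac{|c_i(x)|\max\{1,|x|\}^i}{\max\{1,|f^p(x)|\}}
\end{gather*}
is continuous and positive on $\bC$, and the term $i=1$ tends to $d^p$ as $x\to\infty$. So it is bounded below by some $c\in(0,1]$.

Let $y$ be a point of $f^{-p}(w)$ nearest to $x$. We claim that
\begin{gather}
 \langle x,y\rangle\le C_0\langle f^p(x),w\rangle^{1/\kappa},\qquad C_0:=2^{d^p}/c.\label{eq:onestep}
\end{gather}
We may assume that $0<\langle f^p(x),w\rangle<1$. For $i\ge1$, the number $c_i(x)/(f^p(x)-w)$ is the $i$-th elementary symmetric function of the $d^p$ numbers $1/(x-y')$, where $y'$ runs over the roots of $f^p=w$. Thus $|c_i(x)||x-y|^i\le2^{d^p}|f^p(x)-w|$. For a suitable $i\le\kappa$ this gives $\langle x,y\rangle^\kappa\le\langle x,y\rangle^i\le C_0\langle f^p(x),w\rangle$, and \eqref{eq:onestep} follows.

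Now apply \eqref{eq:onestep} successively at $f^{l-p}(x),f^{l-2p}(x),\ldots,x$, each time with the point just found as the new target, and use $\kappa^{l/p}\le\eta^l$.
\end{proof}

\subsection{Facts from potential theory}
Let $u\not\equiv-\infty$ be subharmonic on $\bC$ with $u\le b\log^+|z|+O(1)$. Then $\Delta u$ has mass at most $b$, and
\begin{gather}
 u(z)=\text{const}+\int\log\frac{|z-\zeta|}{\max\{1,|\zeta|\}}\,(\Delta u)(\rd\zeta)\quad\text{on }\bC\label{eq:riesz}
\end{gather}
(see \cite[Chapter 4]{HK}). Also, among the sets of a given area, a disk centered at $\zeta$ maximizes the integral of any decreasing function of $|z-\zeta|$. Hence for a bounded Borel set $X$ with $|X|\ge\pi s^2$ and any $\zeta\in\bC$,
\begin{gather}
 \frac1{|X|}\int_X\frac{\rd A(z)}{|z-\zeta|}\le\frac2s,\qquad
 \frac1{|X|}\int_X\log\frac1{|z-\zeta|}\,\rd A(z)\le\frac12+\log\frac1s.\label{eq:rearrange}
\end{gather}
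The next two lemmas are standard, and we include their short proofs.

\begin{lemma}\label{lem:means}
Let $R\ge1$ and $0<r\le1/2$, and let $X,X'\subset\bD(0,R)$ be Borel sets of area at least $\pi r^2/8$. If a rational function $F\not\equiv0$ has altogether at most $D$ zeros and poles in $\bC$, counted with multiplicity, then
\begin{gather*}
 \frac1{|X'|}\int_{X'}\log|F|\,\rd A\le\frac1{|X|}\int_X\log|F|\,\rd A+C_RD\log\frac1r,
\end{gather*}
where $C_R$ depends only on $R$.
\end{lemma}

\begin{proof}
Up to an additive constant, $\log|F|$ is a sum of at most $D$ terms $\pm\ell_\zeta$, where $\ell_\zeta(z)=\log(|z-\zeta|/\max\{1,|\zeta|\})$. On $\bD(0,R)$ we have $\ell_\zeta\le\log(R+1)$, and $\ell_\zeta\ge-\log2$ if $|\zeta|\ge2R$. Using \eqref{eq:rearrange} when $|\zeta|<2R$, we see that the means of $\ell_\zeta$ over $X$ and $X'$ are $O(\log(1/r))$, uniformly in $\zeta$.
\end{proof}

\begin{lemma}\label{lem:twoconst}
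Let $u\le0$ be subharmonic on $\bD(z_1,\varrho)$, and let $q\ge1$ and $b>0$. Suppose that $u\le-b$ on a compact set $Y\subset\overline{\bD(z_1,\varrho/2)}$ with $|Y|\ge\pi\varrho^2/(4q)$. Then
\begin{gather*}
 u\le-\frac{b}{5(2+\log q)}\quad\text{on }\bD(z_1,\varrho/2).
\end{gather*}
\end{lemma}

\begin{proof}
We may take $z_1=0$ and $\varrho=1$. The function
\begin{gather*}
 w(z):=\frac1{|Y|}\int_Y\log\Bigl|\frac{1-\bar\zeta z}{z-\zeta}\Bigr|\,\rd A(\zeta)
\end{gather*}
is continuous on the closed unit disk, harmonic off $Y$, and zero on the unit circle. By \eqref{eq:rearrange}, $w\le2+\log q$. The maximum principle on $\bD(0,1)\setminus Y$ therefore gives $u+bw/(2+\log q)\le0$ on $\bD(0,1)$. Finally, $w(z)\ge\log(5/4)>1/5$ for $|z|\le1/2$.
\end{proof}

\subsection{Preparatory computations on Wronskians}\label{sec:wronskian}
In this subsection, $P$ is any polynomial of degree $q\ge2$, and $Q$ is any non-constant polynomial of degree $\le m$. Put
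\begin{gather*}
 S:=Q^{-1}\bigl(P(\{P'=0\})\bigr),\qquad s:=\#S,\qquad M:=2q^3(m+s).
\end{gather*}
On each disk in $\bC\setminus S$, the equation $P(y)=Q(z)$ has $q$ distinct holomorphic solutions $y=h_1(z),\ldots,h_q(z)$. Analytic continuation permutes them, so the dimension $k\in\{1,\ldots,q\}$ of their linear span over $\bC$ does not depend on the disk. For a basis $y_1,\ldots,y_k$ of this span, set
\begin{gather*}
 Ly:=\frac{W(y_1,\ldots,y_k,y)}{W(y_1,\ldots,y_k)}.
\end{gather*}
This is the unique monic linear differential operator of order $k$ with meromorphic coefficients that annihilates every $h_j$. Its coefficients are single-valued on $\bC\setminus S$ and algebraic over $\bC(z)$, so they are rational functions.

\begin{proposition}\label{prop:operator}
{\rm(i)} If $G\in\bC[z]$ and $LG\not\equiv0$, then $LG$ has altogether at most $\deg G+M$ zeros and poles in $\bC$, counted with multiplicity.

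{\rm(ii)} Every disk $\bD(z_0,r)$ contains a Borel set $X$ with $|X|\ge\pi r^2/2$ and the following property. For each $z_1\in X$, the disk $\bD(z_1,\varrho)$ of radius $\varrho:=r/(120M)$ is disjoint from $S$, and on it
\begin{gather*}
 L=(\partial-\beta_k)\cdots(\partial-\beta_1)
\end{gather*}
for some holomorphic functions $\beta_i$ with $|\beta_i|\le1/\varrho$.
\end{proposition}

The factorization in (ii) is the classical one of Frobenius and P\'olya \cite{Polya}. To bound it, we use the norms of the associated curves of $H:=(h_1,\ldots,h_q)$, as in the Weyl--Ahlfors theory of holomorphic curves.

\begin{proof}
For $I\subset\{1,\ldots,q\}$ write $h_I=(h_j)_{j\in I}$. For $1\le i\le k$, the function
\begin{gather*}
 \omega_i:=\bigl\|H\wedge H'\wedge\cdots\wedge H^{(i-1)}\bigr\|=\Bigl(\sum_{\#I=i}|W(h_I)|^2\Bigr)^{1/2}
\end{gather*}
is not identically zero. It is unchanged when $H$ is multiplied by a constant unitary matrix, and in particular it is single-valued on $\bC\setminus S$. The branches $h_j$ are bounded near $S$ and are $O(|z|^{m/q})$ near $\infty$. By Cauchy's estimates on disks avoiding $S$, for $0\le i\le k$,
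\begin{gather}
 h_j^{(i)}(z)=O(|z-\zeta|^{-i})\ \text{ as }z\to\zeta\in S,\qquad
 h_j^{(i)}(z)=O(|z|^{m/q})\ \text{ as }z\to\infty.\label{eq:growth}
\end{gather}
The constants in \eqref{eq:growth} depend on $P$ and $Q$, but only the exponents will matter. Let $\Pi(z):=\prod_{\zeta\in S}(z-\zeta)$. By \eqref{eq:growth}, the subharmonic function
\begin{gather*}
 u_i:=\log\omega_i+q^2\log|\Pi|
\end{gather*}
on $\bC\setminus S$ is bounded above near $S$, and is at most $(m+q^2s)\log|z|+O(1)$ near $\infty$. So it extends subharmonically to $\bC$, and $\Delta u_i$ has mass at most $m+q^2s$.

(i) We have $W(h_I,G)=W(h_I)\cdot LG$ whenever $\#I=k$, both sides being zero if $h_I$ is linearly dependent. Therefore
\begin{gather*}
 \log|LG|=u_*-u_k,\quad\text{where }u_*:=\frac12\log\sum_{\#I=k}|W(h_I,G)|^2+q^2\log|\Pi|.
\end{gather*}
By \eqref{eq:growth} and $k(k+1)/2\le q^2$, the function $u_*$ also extends subharmonically to $\bC$, and $\Delta u_*$ has mass at most $\deg G+m+q^2s$. The total variation of $\Delta\log|LG|$ on $\bC$ is thus at most $\deg G+2(m+q^2s)\le\deg G+M$.

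(ii) The measure $\sigma:=\sum_{i=1}^k\Delta u_i+q^2\sum_{\zeta\in S}\delta_\zeta$ has mass at most $M$. Put
\begin{gather*}
 T(z):=\int\frac{\sigma(\rd\zeta)}{|z-\zeta|},\qquad\Lambda:=\frac{4M}r,\qquad X:=\{z\in\bD(z_0,r):T(z)\le\Lambda\}.
\end{gather*}
By \eqref{eq:rearrange}, the mean of $T$ over $\bD(z_0,r)$ is at most $\Lambda/2$, so $|X|\ge\pi r^2/2$.

Fix $z_1\in X$ and let $U:=\bD(z_1,1/(3\Lambda))$. Every $\zeta\in S$ satisfies $|z_1-\zeta|\ge q^2/\Lambda$, so $U\cap S=\emptyset$. Since $T(z_1)$ is finite, \eqref{eq:riesz} shows that $u_i(z_1)>-\infty$, that is, $\omega_i(z_1)>0$. For $z\in U$ we have
\begin{gather*}
 \log\frac{|z-\zeta|}{|z_1-\zeta|}\le\frac{|z-z_1|}{|z_1-\zeta|}\quad(\zeta\neq z_1),\qquad
 \log\frac{|z_1-\zeta|}{|z-\zeta|}\le2\frac{|z-z_1|}{|z_1-\zeta|}\quad(\zeta\in S).
\end{gather*}
With \eqref{eq:riesz}, these give $\log\omega_i(z)-\log\omega_i(z_1)\le2|z-z_1|T(z_1)\le2/3$. Hence
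\begin{gather}
 \omega_i\le2\omega_i(z_1)\quad\text{on }U,\qquad1\le i\le k.\label{eq:slow}
\end{gather}

Let $e_1,\ldots,e_q$ be the standard basis of $\bC^q$. By the Gram--Schmidt process, there is a unitary matrix $V$ such that $VH^{(i-1)}(z_1)$ lies in the span of $e_1,\ldots,e_i$ for each $i\le k$. On $U$, write $VH=(y_1,\ldots,y_q)$, and put $W_i:=W(y_1,\ldots,y_i)$ and $W_0:=1$. Then $W_i$ is the coefficient of $e_1\wedge\cdots\wedge e_i$ in $VH\wedge\cdots\wedge VH^{(i-1)}$, and all other coefficients vanish at $z_1$. So for $1\le i\le k$,
\begin{gather*}
 |W_i|\le\omega_i\quad\text{on }U,\qquad|W_i(z_1)|=\omega_i(z_1)>0.
\end{gather*}
In particular, $y_1,\ldots,y_k$ is a basis of the span of the $h_j$. By \eqref{eq:slow}, the function $w_i:=W_i/W_i(z_1)$ satisfies $|w_i|\le2$ on $U$ and $w_i(z_1)=1$. On the disk $\bD(z_1,\varrho)$, where $\varrho=1/(30\Lambda)$, the Schwarz lemma gives $|w_i-1|\le3/10$, and Cauchy's estimate gives $|w_i'|\le7\Lambda$. Thus $W_i$ has no zeros there, and $|W_i'/W_i|\le10\Lambda$. The functions
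\begin{gather*}
 \beta_i:=\frac{W_i'}{W_i}-\frac{W_{i-1}'}{W_{i-1}}
\end{gather*}
are therefore holomorphic on $\bD(z_1,\varrho)$, with $|\beta_i|\le20\Lambda\le1/\varrho$.

Finally, let $L_iy:=W(y_1,\ldots,y_i,y)/W_i$, so that $L_0y=y$ and $L_k=L$. Since $L_{i-1}y_i=W_i/W_{i-1}$, the monic operator $(\partial-\beta_i)L_{i-1}$ of order $i$ annihilates $y_1,\ldots,y_i$. Hence it equals $L_i$, which proves the factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx}]
Increasing $R$, we assume that
\begin{gather}
 R\ge1\quad\text{and}\quad|f(z)|\ge2|z|\ \text{ for }|z|\ge R.\label{eq:escape}
\end{gather}
Then $\bD(0,R)$ contains $K(f)$ and the zeros of all iterates of $f$. Below, $C$ denotes positive constants that depend only on $f,\alpha,R$ and may change from line to line.

The case $m=0$ follows from the case $m=1$, so let $m\ge1$. Put
\begin{gather*}
 N:=d^n,\qquad t:=\frac{m+1}N\in(0,1],\qquad\epsilon:=\sup_{\bD(z_0,r)}\frac{|f^n-Q|}{\max\{1,|f^n|\}}>0.
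\end{gather*}
As $\epsilon$ depends continuously on the coefficients of $Q$, we may assume that $Q$ is non-constant.

The leading coefficient of $f^n-Q$ is that of $f^n$, and has modulus at least $e^{-CN}$. Cauchy's estimate and \eqref{eq:green} thus give $\epsilon\ge e^{-CN}r^N$. This proves \eqref{eq:approx} for $t\ge t_0$, whatever the constant $t_0=t_0(f,\alpha,R)>0$. We assume that $t<t_0$, with $t_0$ to be chosen now.

\subsection*{Choice of the parameters}
Fix $\eta\in(\eta_f,d)$ and $\theta\in(0,1/5)$ such that
\begin{gather}
 \alpha<\theta\Bigl(1-\frac{\log\eta}{\log d}\Bigr),\label{eq:theta}
\end{gather}
and take $p$ and $C_0$ from Lemma \ref{lem:pullback}. Let $l$ be the largest multiple of $p$ with $d^l\le t^{-\theta}$. If $t_0$ is small, then $l\ge p$. Also $l<n$, because $t>1/N$. Put
\begin{gather*}
 P:=f^l,\qquad q:=d^l,\qquad G:=f^{n-l},\qquad N_1:=\deg G=N/q,
\end{gather*}
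and let $s,M,k,L$ be associated to $P$ and $Q$ as in Subsection \ref{sec:wronskian}. The polynomial $f^l$ has at most $(d-1)l$ critical values in $\bC$. So $s\le(d-1)lm$, and $M\le2dlq^3m\le2dlq^4tN_1$. Hence
\begin{gather*}
 q(1+\log q)M\le Ct^{1-5\theta}(\log t)^2N_1.
\end{gather*}
Since $5\theta<1$, we can choose $t_0$ so small that
\begin{gather}
 720\,q(1+\log q)M\le c_0N_1,\qquad\text{where }c_0:=(2R+5)^{-2}.\label{eq:small}
\end{gather}

\subsection*{A lower bound for $LG$ away from $K(f)$}
For $z\in\bD(R+3,2)$ and any zero $\zeta$ of $G$, we have $\re(z-\zeta)\ge1$ and $|z-\zeta|\le2R+5$. Summing $1/(z-\zeta)$ over the zeros, and using \eqref{eq:escape}, we get
\begin{gather}
 \re\frac{G'}G\ge c_0N_1\quad\text{and}\quad|G|\ge1\quad\text{on }\bD(R+3,2).\label{eq:far}
\end{gather}
Let $X'$ be the set given by Proposition \ref{prop:operator}(ii) for the disk $\bD(R+3,1)$. We claim that
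\begin{gather}
 |LG|\ge1\quad\text{on }X'.\label{eq:lower}
\end{gather}
Fix $z_1\in X'$, and factor $L$ on $\bD(z_1,\varrho)$, $\varrho=1/(120M)$. Put $G_0:=G$ and, for $1\le i\le k$,
\begin{gather*}
 G_i:=(\partial-\beta_i)G_{i-1},\qquad D_i:=\bD\Bigl(z_1,\Bigl(1-\frac{i-1}k\Bigr)\varrho\Bigr).
\end{gather*}
We show by induction on $i$ that $\psi_i:=G_i/G_{i-1}$ is holomorphic on $D_i$, with $\re\psi_i\ge1$. Suppose that this holds for all $j<i$. Then $G_{i-1}=G\psi_1\cdots\psi_{i-1}$ has no zeros on $D_i$, and
\begin{gather*}
 \psi_i=\frac{G'}G+\sum_{j<i}\frac{\psi_j'}{\psi_j}-\beta_i\quad\text{on }D_i.
\end{gather*}
For $z\in D_i$ and $j<i$, the function $\psi_j$ has positive real part on $\bD(z,(i-j)\varrho/k)\subset D_j$. The Schwarz lemma for a half-plane gives $|\psi_j'(z)/\psi_j(z)|\le2k/((i-j)\varrho)$. By \eqref{eq:far} and \eqref{eq:small}, on $D_i$ we obtain
\begin{gather*}
 \re\psi_i\ge c_0N_1-\frac{2k(1+\log k)+1}\varrho\ge c_0N_1-360\,q(1+\log q)M\ge1.
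\end{gather*}
This completes the induction. As $LG=G\psi_1\cdots\psi_k$ at $z_1$, the claim \eqref{eq:lower} holds. In particular $LG\not\equiv0$.

\subsection*{An upper bound for $LG$ in $\bD(z_0,r)$}
Put $\epsilon_1:=C_0^l\epsilon^{\eta^{-l}}$, and suppose in this step that $\epsilon_1<1$. Then $\epsilon<1$, so $|Q|\le2\max\{1,|f^n|\}$ on $\bD(z_0,r)$. If $z\in\bD(z_0,r)$ and $P(y)=Q(z)$, then \eqref{eq:green} gives
\begin{gather*}
 q\,g_f(y)=g_f(Q(z))\le Ng_f(z)+C,\qquad g_f(G(z))=N_1g_f(z).
\end{gather*}
So there is a number $B=e^{CN_1}$ such that $\max\{1,|G(z)|\}\le B$ and $|G(z)-y|\le B$ for all such $z$ and $y$. On the other hand, apply Lemma \ref{lem:pullback} with $x=G(z)$ and $w=Q(z)$. It shows that for each $z\in\bD(z_0,r)$, at least one root $y$ of $P(y)=Q(z)$ satisfies $|G(z)-y|\le\epsilon_1B$.

Let $X$ be the set given by Proposition \ref{prop:operator}(ii) for the disk $\bD(z_0,r/2)$, so that now $\varrho=r/(240M)$. Fix $z_1\in X$. The branches $h_1,\ldots,h_q$ are holomorphic on $\bD(z_1,\varrho)\subset\bD(z_0,r)$, and the $q$ compact sets
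\begin{gather*}
 Y_j:=\bigl\{z\in\overline{\bD(z_1,\varrho/2)}:|G(z)-h_j(z)|\le\epsilon_1B\bigr\}
\end{gather*}
cover $\overline{\bD(z_1,\varrho/2)}$. Choose $j$ with $|Y_j|\ge\pi\varrho^2/(4q)$. Lemma \ref{lem:twoconst}, applied to $\log(|G-h_j|/B)$, yields
\begin{gather*}
 \log|G-h_j|\le\log B-\frac{\log(1/\epsilon_1)}{5(2+\log q)}\quad\text{on }\bD(z_1,\varrho/2).
\end{gather*}
Now $LG=L(G-h_j)$. Apply the factors $\partial-\beta_i$ one at a time, and shrink the radius by $\varrho/(2k)$ each time. Cauchy's estimates give
\begin{gather*}
 |LG(z_1)|\le\Bigl(\frac{2k+1}\varrho\Bigr)^k\sup_{\bD(z_1,\varrho/2)}|G-h_j|.
\end{gather*}
By \eqref{eq:small}, $k\log((2k+1)/\varrho)\le q\log(720qM/r)\le CN_1\log(1/r)$. Therefore
\begin{gather}
 \log|LG|\le CN_1\log\frac1r-\frac{\log(1/\epsilon_1)}{5(2+\log q)}\quad\text{on }X.\label{eq:upper}
\end{gather}

\subsection*{Comparison of the two bounds}
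The sets $X$ and $X'$ lie in $\bD(0,R+4)$ and have area at least $\pi r^2/8$. By Proposition \ref{prop:operator}(i) and \eqref{eq:small}, $LG$ has at most $2N_1$ zeros and poles in $\bC$. So Lemma \ref{lem:means}, \eqref{eq:lower} and \eqref{eq:upper} imply
\begin{gather*}
 \log\frac1{\epsilon_1}\le ClN_1\log\frac1r.
\end{gather*}
This inequality is trivially true when $\epsilon_1\ge1$. Hence, in all cases,
\begin{gather*}
 \log\frac1\epsilon=\eta^l\Bigl(\log\frac1{\epsilon_1}+l\log C_0\Bigr)\le CN\,l\Bigl(\frac\eta d\Bigr)^l\log\frac1r.
\end{gather*}
Since $d^{-p}t^{-\theta}<d^l\le t^{-\theta}$, the strict inequality \eqref{eq:theta} gives $l(\eta/d)^l\le Ct^\alpha$. This proves \eqref{eq:approx}.
\end{proof}

\section{Proofs of Theorems \ref{th:range} and \ref{th:rate}}\label{sec:equi}

For $n\in\bN$, $0\le m<d^n$ and $a\in\bC$, we keep the notation $N=d^n$ and $t=(m+1)/N$, and set
\begin{gather*}
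 v=v_{n,m,a}:=\frac1N\log\frac{|(f^n)^{(m)}-a|}{m!}-g_f\quad\text{on }\bC.
\end{gather*}

\begin{mainth}\label{th:potential}
Suppose that $E(f)=\{\infty\}$, and let $0<\alpha<\alpha_f/5$ and $R>0$. There is $C=C(f,\alpha,R)$ such that for all $n,m,a$ as above,
\begin{gather*}
 \int_{\bD(0,R)}|v|\,\rd A\le C\tau,\qquad\text{where }\tau:=t^\alpha+\frac1N\log^+\frac{|a|}{m!}.
\end{gather*}
\end{mainth}

Let us first see that this gives \eqref{eq:rate}, and with it the sufficiency of \eqref{eq:condition} in Theorem \ref{th:range}. Write $\nu=\nu_{n,m,a}$, and fix a smooth function $\chi:\bC\to[0,1]$ with compact support that equals $1$ near $K(f)$. We have $\Delta v=(1-m/N)\nu-\mu_f$ on $\bC$, and $m/N\le\tau$. So integration by parts and Theorem \ref{th:potential} give
\begin{gather*}
 \biggl|\int\chi\varphi\,\rd(\nu-\mu_f)\biggr|\le C\|\varphi\|_{C^2}\,\tau.
\end{gather*}
Taking $\varphi=1$, we find $\int(1-\chi)\,\rd\nu=\int\chi\,\rd(\mu_f-\nu)\le C\tau$. As $1-\chi$ vanishes on the support of $\mu_f$, it follows that $|\int(1-\chi)\varphi\,\rd(\nu-\mu_f)|\le C\tau\sup|\varphi|$. Adding the two estimates gives \eqref{eq:rate}.

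\subsection{From polynomial approximation to derivatives}
We use the known fact that $g_f$ is H\"older continuous on bounded sets, with some exponent $\gamma\in(0,1]$ (see \cite[\S1.7]{Sibony}).

\begin{proof}[Proof of Theorem \ref{th:potential}]
Put $r:=t^{1/\gamma}/2$. Then $\log(1/r)\le C\log(2/t)$, and $g_f$ oscillates by at most $Ct$ on each disk of radius $2r$ in $\bD(0,R+4)$. Note also that $Nt\ge1$. By \eqref{eq:green} and Cauchy's estimate on $\bD(z,r)$,
\begin{gather}
 \frac1N\log\frac{|(f^n)^{(m)}(z)|}{m!}\le g_f(z)+Ct+\frac mN\log\frac1r\le g_f(z)+Ct\log\frac2t\quad\text{for }|z|<R+3.\label{eq:cauchy}
\end{gather}
The right hand side is non-negative. So there is $C_1=C_1(f,\alpha,R)$ such that
\begin{gather}
 v\le C_1\tau\quad\text{on }\bD(0,R+3).\label{eq:vupper}
\end{gather}

Now let $|z_0|\le R+1$, and set
\begin{gather*}
 Q(z):=\sum_{i=0}^{m-1}\frac{(f^n)^{(i)}(z_0)}{i!}(z-z_0)^i+\frac a{m!}(z-z_0)^m.
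\end{gather*}
The function $f^n-Q$ vanishes to order at least $m$ at $z_0$, and its $m$-th derivative is $(f^n)^{(m)}-a$. By Taylor's formula (trivially if $m=0$) and $r\le1$,
\begin{gather*}
 \sup_{\bD(z_0,r)}|f^n-Q|\le\sup_{\bD(z_0,r)}\frac{|(f^n)^{(m)}-a|}{m!}.
\end{gather*}
Apply Theorem \ref{th:approx} with $R+1$ in place of $R$ and an exponent $\alpha'\in(\alpha,\alpha_f/5)$. Together with \eqref{eq:green}, it gives
\begin{gather*}
 \frac1N\log\sup_{\bD(z_0,r)}|f^n-Q|\ge g_f(z_0)-Ct-Ct^{\alpha'}\log\frac2t\ge g_f(z_0)-Ct^\alpha.
\end{gather*}
Hence $v(z_1)\ge-C\tau$ at some point $z_1\in\bD(z_0,r)$. Since $v+g_f$ is subharmonic, the mean of $v$ over $\bD(z_1,2r)$ is at least $v(z_1)-Ct\ge-C\tau$. By \eqref{eq:vupper}, the function $C_1\tau-v$ is non-negative on this disk, so
\begin{gather*}
 \int_{\bD(z_0,r)}(C_1\tau-v)\,\rd A\le\int_{\bD(z_1,2r)}(C_1\tau-v)\,\rd A\le Cr^2\tau.
\end{gather*}
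Integrate over $|z_0|\le R+1$ and divide by $\pi r^2$. By Fubini's theorem, $\int_{\bD(0,R)}(C_1\tau-v)\,\rd A\le C\tau$. The theorem follows, because $|v|\le(C_1\tau-v)+C_1\tau$ on $\bD(0,R)$.
\end{proof}

\subsection{Observation on a moment}
Fix $R$ as in \eqref{eq:escape}. By the Gauss--Lucas theorem, every $\nu_{n,m,0}$ is supported in $\bD(0,R)$. Choose an affine map $\xi$ such that $\tilde f:=\xi\circ f\circ\xi^{-1}$ is monic and centered. Since $E(f)=\{\infty\}$, we have $\tilde f(z)\neq z^d$. So there are $2\le j\le d$ and $b\neq0$ with
\begin{gather*}
 \tilde f(z)=z^d+bz^{d-j}+\cdots,\quad\text{and by induction}\quad\tilde f^n(z)=z^N+\frac{Nb}dz^{N-j}+\cdots,
\end{gather*}
where the dots stand for terms of lower degree.

Suppose that $N-m>j$. The polynomial $((f^n)^{(m)}-a)\circ\xi^{-1}$ differs by a constant from a non-zero multiple of $(\tilde f^n)^{(m)}$. It is therefore proportional to
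\begin{gather*}
 z^{N-m}+\frac{Nb}d\Bigl(\prod_{i=0}^{j-1}\frac{N-m-i}{N-i}\Bigr)z^{N-m-j}+\cdots.
\end{gather*}
By Newton's identities, for every $a\in\bC$,
\begin{gather*}
 \int\xi(z)^j\,\rd\nu_{n,m,a}(z)=-\frac{jb}d\prod_{i=1}^{j-1}\Bigl(1-\frac m{N-i}\Bigr).
\end{gather*}
Taking $m=0$, $a=0$ and $n\to+\infty$, we get $\int\xi(z)^j\,\rd\mu_f(z)=-jb/d$ from Brolin's theorem. The last product lies in $[0,1-m/N]$, so
\begin{gather}
 \biggl|\int\xi(z)^j\,\rd(\nu_{n,m,a}-\mu_f)(z)\biggr|\ge\frac{j|b|}d\cdot\frac m{d^n}\quad\text{whenever }d^n-m>j.\label{eq:moment}
\end{gather}

\begin{proof}[End of the proof of Theorem \ref{th:range}]
It remains to show that \eqref{eq:condition} is necessary. Suppose that $\nu_n:=\nu_{n,m_n,a_n}\to\mu_f$ weakly. Then $D_n:=d^n-m_n\to+\infty$, since $\mu_f$ has no atoms. Let $A_n$ be the leading coefficient of $(f^n)^{(m_n)}$, a polynomial whose $D_n$ zeros all lie in $\bD(0,R)$. For large $n$, the equation $(f^n)^{(m_n)}=a_n$ has a root in $\bD(0,R)$, and so $|a_n|\le|A_n|(2R)^{D_n}$. But $|(f^n)^{(m_n)}(z)|>|A_n|(2R)^{D_n}$ for $|z|>3R$. Thus $\nu_n$ is supported in $\overline{\bD(0,3R)}$ for large $n$. The integrals of $\xi(z)^j$ against $\nu_n$ therefore converge to the one against $\mu_f$, and \eqref{eq:moment} gives $m_n=o(d^n)$.

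Next, let $\epsilon>0$. The set $\bD(0,R)\cap\{g_f<\epsilon\}$ is a neighborhood of $K(f)$, so it contains a root of $(f^n)^{(m_n)}=a_n$ for large $n$. Evaluating \eqref{eq:cauchy} at this root and using $m_n=o(d^n)$, we get
\begin{gather*}
 \limsup_{n\to+\infty}\frac1{d^n}\log^+\frac{|a_n|}{m_n!}\le\epsilon.
\end{gather*}
As $\epsilon$ is arbitrary, \eqref{eq:condition} holds.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:rate}]
It remains to show that \eqref{eq:rate} fails for $\alpha>\alpha_f$. We take $m=1$ and $a=0$. If $\alpha_f=1$, use \eqref{eq:moment}, with test functions equal on $\bD(0,R)$ to the real and imaginary parts of $\xi(z)^j$. For each large $n$, the error for one of them is at least a positive constant times $d^{-n}$.

If $\alpha_f<1$, there are $c\in\bC$ and $p\in\bN$ with $f^p(c)=c$ and $\deg_cf^p=\eta_f^p>1$. The point $c$ is superattracting, so it is interior to $K(f)$. Take a smooth $\varphi\ge0$ supported in the interior of $K(f)$, with $\varphi(c)=1$. For $n\in p\bN$, the derivative $(f^n)'$ vanishes to order $\eta_f^n-1$ at $c$. Hence
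\begin{gather*}
 \int\varphi\,\rd(\nu_{n,1,0}-\mu_f)\ge\frac{\eta_f^n-1}{d^n-1}\ge\frac12d^{-n\alpha_f}.
\end{gather*}
In both cases, the error is not $O(d^{-n\alpha})$ for any $\alpha>\alpha_f$.
\end{proof}

\end{document}
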